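\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bV}{\mathbf V}
\newcommand{\eps}{\varepsilon}
\newcommand{\spec}{\operatorname{spec}}
\setlist[enumerate]{label=(\alph*)}

\begin{document}

\title[The dry ten Martini problem in every dimension]{The dry ten Martini problem for Fibonacci quasicrystals in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dry ten Martini problem for the square, cubic and hypercubic Fibonacci Hamiltonians. In every dimension $d\ge2$, all the gaps allowed by gap labelling are open for all large coupling constants outside a set of vanishing density. The exceptions are unavoidable: they form a dense set, and in dimensions two and three infinitely many gaps are closed whenever the coupling constants are equal. The proof follows the Galois conjugate of a gap label along a product of spectral trees.
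\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\alpha=\frac{\sqrt5-1}{2}$ and $d\ge2$. For $\bV=(V_1,\dots,V_d)\in(0,\infty)^d$, define the operator $H_{\bV}$ on $\ell^2(\Z^d)$ by
\begin{equation}\label{eq:H}
(H_{\bV}\psi)(n):=\sum_{j=1}^d\Big(\psi(n+e_j)+\psi(n-e_j)+V_j\,\chi_{[1-\alpha,1)}(n_j\alpha \bmod 1)\,\psi(n)\Big).
\end{equation}
For $d=2$ and $d=3$ these are the \emph{square} and the \emph{cubic Fibonacci Hamiltonian}. We write $\Sigma_V$ and $\nu_V$ for the spectrum and the density of states measure of the one-dimensional Fibonacci Hamiltonian with coupling constant $V$. By separation of variables, the spectrum and the \emph{integrated density of states} (IDS) of $H_\bV$ are
\[
\spec(H_\bV)=\Sigma_{V_1}+\dots+\Sigma_{V_d},\qquad N_\bV(E)=(\nu_{V_1}*\dots*\nu_{V_d})\big((-\infty,E]\big),
\]
see \cite{DG11,DG18}. Since $\nu_V$ has no atoms and its support is $\Sigma_V$, we have:
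\begin{enumerate}[label=(IDS\arabic*)]
\item The function $N_\bV$ is continuous and non-decreasing.
\item It is constant near $E$ if and only if $E\notin\spec(H_\bV)$.
\end{enumerate}
The values of $N_\bV$ outside the spectrum are the \emph{gap labels}. They lie in the frequency module of the potential, which is the ring
\[
\Gamma:=\Z+\Z\alpha .
\]
For $\ell\in\Gamma\cap[0,1]$, the gap $\ell$ is \emph{open} if $\ell$ is a gap label, and \emph{closed} otherwise.

Given $K\geq 2$, we call $\bV\in[K,\infty)^d$ \emph{$K$-resonant} if
\begin{itemize}
\item $d=2$ and $|\log(V_1/V_2)|\le K/\log\min(V_1,V_2)$, or
\item $d\ge3$ and $|p\log V_j-q\log V_l|\le K$ for some $j\ne l$ and some integers $1\le p,q\le K$.
\end{itemize}

\begin{thm}[All gaps are there]\label{thm:main}
For every $d\ge2$ there are $K,c>0$ with the following property. Let $Q=\prod_{j=1}^d[U_j,2U_j]$ with $U:=\min_jU_j\ge K$. There is a set $Q_0\subseteq Q$ of Lebesgue measure $|Q_0|\le U^{-c}|Q|$ such that
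\begin{equation}\label{eq:main}
\{N_\bV(E):E\in\R\setminus\spec(H_\bV)\}=\{l\alpha\bmod1:l\in\Z\}\cup\{1\}
\end{equation}
for every $\bV\in Q\setminus Q_0$ which is not $K$-resonant.
\end{thm}

In particular, for $d=2$ the proportion of $\bV\in(0,R]^2$ which satisfy \eqref{eq:main} tends to one as $R\to\infty$. For every $d$, the same holds on $[1,R]^d$ with respect to the measure $\prod_j dV_j/V_j$.

In one dimension, \eqref{eq:main} holds at every non-zero coupling. Our second result shows that no such statement is possible for $d\geq2$.

\begin{thm}[Closed gaps]\label{thm:closed}\leavevmode
\begin{enumerate}
\item There is a $V_0$ such that, for every $d\ge2$, the couplings for which \eqref{eq:main} fails are dense in $(V_0,\infty)^d$.
\item Let $d$ be prime and $V_1=\dots=V_d>0$. Then infinitely many gaps of $H_\bV$ are closed. This remains true if $\alpha$ is replaced by any irrational $\beta\in(0,1)$, and $\Gamma$ by $\Z+\Z\beta+\dots+\Z\beta^d$.
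\end{enumerate}
\end{thm}

We first review earlier work. We then state two further theorems and deduce Theorem~\ref{thm:main} from them.

\subsection{The dry ten Martini problem}

Kac asked whether all the allowed gaps of the almost Mathieu operator are open, and Simon \cite{Si} gave the problem its name. The non-critical case is due to Avila, You and Zhou \cite{AYZ}. We refer to \cite{GJY} for the recent solutions of the critical case by Borgnia and Faust and by Avila, You and Zhou.

For Sturmian Hamiltonians on $\Z$, Raymond \cite{Ra} proved that all gaps are open when $V>4$. The Fibonacci case was settled for small $V$ by Damanik and Gorodetski \cite{DG11}, and for all $V$ by Damanik, Gorodetski and Yessen \cite{DGY}. Band, Beckus and Loewy \cite{BBL} solved the problem for all irrational frequencies and all $V\ne0$. Their spectral tree is our starting point.

Much less is known in higher dimensions. The operators \eqref{eq:H} are standard quasicrystal models there \cite{EL,DEG}. At weak coupling the spectrum of the square Fibonacci Hamiltonian is an interval \cite{DG11}, so all its bounded gaps are closed. At strong coupling it is a Cantor set of measure zero, and the transition from positive to zero measure is described in \cite{DG18}. These results do not say which labels occur. Computations in \cite{DEG} show gaps of the periodic approximations opening and closing as the coupling varies. For other quasicrystals, individual gaps have been established with computer assistance \cite{HMT}. Gap opening for monotone quasiperiodic potentials on $\Z^d$, which take a continuum of values, is studied in \cite{KPS}. To our knowledge, Theorem~\ref{thm:main} is the first affirmative answer to Kac's question for a finitely valued aperiodic potential in dimension $d\ge2$.

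\begin{rem*}
Theorem~\ref{thm:main} uses the separability of \eqref{eq:H}, the golden mean and strong coupling. It leaves open the intermediate couplings, and also non-separable models such as the Penrose tiling.
\end{rem*}

\subsection{The spectral tree at strong coupling}

Let $X:=\{0,1\}\times\{-1,0,1\}^{\N}$. A \emph{word} is a finite, possibly empty, initial segment $a$ of an element of $X$. Its length is $|a|$, and $[a]\subseteq X$ is the set of sequences which start with $a$. Put
\[
m_{\pm1}:=\alpha^2,\qquad m_0:=\alpha^3,\qquad \rho_{\pm1}:=\frac1{2V},\qquad\rho_0:=\frac1{V^2}.
\]
Let $\mu$ be the probability measure on $X$ with $\mu[1]=\alpha$, $\mu[0]=\alpha^2$ and $\mu[a\sigma]=m_\sigma\mu[a]$ for non-empty $a$.

\begin{thm}\label{thm:tree}
There are a $V_0$ and functions $E(\omega,\cdot)$ and $\lambda(a,\cdot)$, indexed by $\omega\in X$ and by words $a$, which are holomorphic for $|V|>V_0$ and real for real $V$, and have the following properties. All implied constants are absolute.
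\begin{enumerate}
\item For $V>V_0$, the map $E(\cdot,V):X\to\Sigma_V$ is a homeomorphism which sends $\mu$ to $\nu_V$.
\item We have $\lambda(\emptyset)=V$, $\lambda(1)=1$, $\lambda(0)=V^{-1}(1+O(1/V))$, and
\[
\lambda(a\sigma)=\lambda(a)\,\rho_\sigma\,(1+O(1/V))\qquad\text{for non-empty }a .
\]
\item If $\omega\in[a\sigma]$ and $\omega'\in[a\sigma']$, then $E(\omega')-E(\omega)=\lambda(a)\big(\sigma'-\sigma+O(1/V)\big)$.
\item Let $k\ge1$, and let $a,\tilde a$ be words of length greater than $14k$ with the same last $14k$ letters. For each $V>V_0$ there is a $\kappa>0$ such that for all $\xi\ne\xi'$ in $\{-1,0,1\}^\N$,
\[
\left|\frac{E(a\xi)-E(a\xi')}{\kappa\,\big(E(\tilde a\xi)-E(\tilde a\xi')\big)}-1\right|\le V^{-k}.
\]
\item There is an $n_0$ such that for all $\omega\ne\omega'$ and $V>V_0$,
\[
\Big|V\frac{d}{dV}\log|E(\omega',V)-E(\omega,V)|\Big|\ge V^{-n_0}.
\]
\end{enumerate}
\end{thm}

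For large real $V$, properties (b) and (c) give
\begin{equation}\label{eq:rough}
0<\lambda(a\sigma)\le\lambda(a)/V,\qquad |E(\omega')-E(\omega)|\le3\lambda(a)\quad\text{for }\omega,\omega'\in[a].
\end{equation}
Moreover, $|E(\omega')-E(\omega)|\ge\lambda(a)/2$ if $a$ is the longest common word of $\omega$ and $\omega'$.

\subsection{Boxes and their overlaps}

Fix $Q$ and $U$ as in Theorem~\ref{thm:main}, and let $\bV\in Q$. The map
\[
\pi:X^d\to\R,\qquad\pi(\omega):=\sum_{j=1}^dE(\omega_j,V_j),
\]
has range $\spec(H_\bV)$, and $N_\bV(E)=\mu^d\{\pi<E\}$. A \emph{box} is a set $R=[a_1]\times\dots\times[a_d]$. Its \emph{sides} are the numbers $\lambda_j=\lambda(a_j,V_j)$.

\begin{defn}\label{def:depth}
For $\omega\in X^d$ we define boxes $X^d=R_0\supset R_1\supset\cdots$ which contain $\omega$. Let $\delta_i$ be the longest side of $R_i$. The \emph{direction} of step $i$ is the smallest $j$ with $\lambda_j=\delta_i$, and $R_{i+1}$ is obtained by appending to $a_j$ the next letter of $\omega_j$.

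The \emph{depth} $k_i$ of step $i$ is the supremum of all integers $k\ge1$ such that
\[
|\pi(\omega')-\pi(\omega)|\le\delta_i\,U^{-k/2}\qquad\text{for some }\omega'\in R_i\setminus R_{i+1}.
\]
We set $k_i=0$ if there is no such $k$.
\end{defn}

By \eqref{eq:rough}, every direction occurs infinitely often, and $\bigcap_iR_i=\{\omega\}$. The depth measures how closely the part of the spectrum which is discarded at step $i$ approaches $\pi(\omega)$. In one dimension all depths vanish. For $d\geq2$ they are unbounded, but the next theorem provides long runs of steps with depth zero.

\begin{thm}\label{thm:runs}
There are $K,c,\eta>0$, depending only on $d$, such that the following holds for $U\ge K$ and $T:=\lceil\eta\log U\rceil$. There is a set $Q_0\subseteq Q$ with $|Q_0|\le U^{-c}|Q|$ such that for all $\bV\in Q\setminus Q_0$:
\begin{enumerate}
\item The map $\pi$ is injective. In particular, all depths are finite.
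\item For every $\omega\in X^d$ there are arbitrarily large $n$ such that
\[
k_i=0\quad\text{for }n\le i\le n+T,\qquad k_i\le\frac{n-i}{12d}\quad\text{for }0\le i<n .
\]
\end{enumerate}
\end{thm}

\subsection{Conjugating a label and proving Theorem~\ref{thm:main}}

Let $z\mapsto z^*$ be the automorphism of the ring $\Gamma$ with $\alpha^*=-1/\alpha$. Note that $\alpha+\alpha^2=1$, so $\alpha$ is a unit of $\Gamma$.

\begin{lem}\label{lem:lattice}
Let $z\in1+2\Gamma$ and $|z|<1$. Then $|z^*|>3$. If in addition $|z^*|<7$, then $z=\pm\alpha^3$.
\end{lem}

\begin{proof}
Write $z=p+q\alpha$ with $p$ odd and $q$ even. Then $q\ne0$ and $z-z^*=q\sqrt5$, so $|z^*|>2\sqrt5-1>3$. If $|z^*|<7$, then $q=\pm2$, and $|z|<1$ forces $z=\pm(2\alpha-1)=\pm\alpha^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The right hand side of \eqref{eq:main} is $\Gamma\cap[0,1]$. If $E\notin\spec(H_\bV)$, then $\{\pi<E\}$ is open and closed in $X^d$. It is therefore a finite disjoint union of boxes, and $N_\bV(E)\in\Gamma$. The labels $0$ and $1$ belong to the unbounded gaps.

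Let $\bV\in Q\setminus Q_0$, with $Q_0$ from Theorem~\ref{thm:runs}, and suppose that the gap $\ell\in\Gamma\cap(0,1)$ is closed. We show that $\bV$ is $K$-resonant, provided that $K=K(d)$ is large enough.

By (IDS1) and (IDS2) there is exactly one $E$ with $N_\bV(E)=\ell$, and it lies in the spectrum. Write $E=\pi(\omega)$, let $R_i$ be the boxes of $\omega$, and put
\[
r_i:=\frac{\mu^d(R_i\cap\{\pi<E\})}{\mu^d(R_i)},\qquad z_i:=2r_i-1 .
\]
Since $\pi$ is injective, the compact set $\pi(X^d\setminus R_i)$ does not contain $E$. Moreover, $N_\bV(E-t)<\ell<N_\bV(E+t)$ for all $t>0$. Hence $0<r_i<1$, that is, $|z_i|<1$ for all $i$.

\smallskip
\noindent\underline{Step 1: A bound on the conjugates.}
We have $r_0=\ell$ and
\begin{equation}\label{eq:rec}
r_i=b_i+\frac{\mu^d(R_{i+1})}{\mu^d(R_i)}\,r_{i+1},\qquad b_i:=\frac{\mu^d\big((R_i\setminus R_{i+1})\cap\{\pi<E\}\big)}{\mu^d(R_i)}.
\end{equation}
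The coefficient of $r_{i+1}$ is $\alpha$, $\alpha^2$ or $\alpha^3$. Let $k=k_i+1$. Partition $R_i\setminus R_{i+1}$ into boxes by appending $k$ letters to each word of $R_i$. The image under $\pi$ of such a box has diameter at most $3d\,\delta_iU^{-k}$, and its distance from $E$ exceeds $\delta_iU^{-k/2}$. So it lies on one side of $E$. Thus $b_i$ is a sum of at most $3^{dk}$ numbers $\alpha^e$ with $0\le e\le3dk$. As $3<\alpha^{-3}$, we obtain
\[
b_i\in\Gamma,\qquad|b_i^*|\le B^{k_i+1},\qquad\text{where }B:=\alpha^{-6d}.
\]
By \eqref{eq:rec}, all the $r_i$ lie in $\Gamma$, and $|r_{i+1}^*|\le\alpha(|r_i^*|+B^{k_i+1})$.

Choose $n$ as in Theorem~\ref{thm:runs}(b), so large that $\alpha^n|\ell^*|\le1$ and that all words of $R_n$ are non-empty. Then $|r_n^*|\le1+B\sum_{i<n}\alpha^{(n-i)/2}\le5B$. This bound is preserved by steps of depth zero. Hence
\begin{equation}\label{eq:bounded}
z_i\in1+2\Gamma,\qquad|z_i|<1,\qquad|z_i^*|\le11B\qquad(n\le i\le n+T).
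\end{equation}
From now on we only consider steps in this range.

\smallskip
\noindent\underline{Step 2: Regular steps.}
Let $\sigma$ be the letter appended at step $i$. We call the step \emph{regular} if $b_i=\sum_{\sigma'<\sigma}m_{\sigma'}$. In this case \eqref{eq:rec} becomes
\begin{equation}\label{eq:regular}
z_i=\alpha\sigma+m_\sigma z_{i+1}.
\end{equation}
Conjugation gives $z_{i+1}^*=\alpha^2z_i^*+\alpha\sigma$ if $\sigma\ne0$, and $z_{i+1}^*=-\alpha^3z_i^*$ if $\sigma=0$. In both cases,
\begin{equation}\label{eq:contract}
|z_{i+1}^*|\le\alpha^2|z_i^*|+\alpha .
\end{equation}
By Theorem~\ref{thm:tree}(c), step $i$ is regular whenever the other $d-1$ sides of $R_i$ are at most $\delta_i/(3d)$.

\smallskip
\noindent\underline{Step 3: The case $d\ge3$.}
The map $x\mapsto\alpha^2x+\alpha$ has the fixed point $1$. Choose $T_0=T_0(d)$ with $11B\alpha^{2T_0}\le1$. By \eqref{eq:bounded} and \eqref{eq:contract}, a run of $T_0$ regular steps ends with $|z^*|\le2$, which contradicts Lemma~\ref{lem:lattice}.

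Since $T\ge d^2T_0$ for large $U$, at least $d^2$ of the $d^2T_0$ steps starting at $n$ are not regular. For each of them there is an ordered pair $j\ne l$ with $1\le\lambda_j/\lambda_l<3d$, where $j$ is the direction of the step. Two of these steps share the same pair. By Theorem~\ref{thm:tree}(b), between these two steps $\log\lambda_j$ decreases by $p\log V_j+O_d(1)$ and $\log\lambda_l$ decreases by $q\log V_l+O_d(1)$, with integers $1\le p\le2d^2T_0$ and $0\le q\le2d^2T_0$. Hence $|p\log V_j-q\log V_l|=O_d(1)$. For large $U$ this excludes $q=0$, so $\bV$ is $K$-resonant.

\smallskip
\noindent\underline{Step 4: The case $d=2$.}
Let the sides of $R_i$ be $\delta_i$ and $s\delta_i$, and let $(\sigma,\tau)$ be the next letters of $\omega$ in the corresponding directions. If $\omega'\in R_i\setminus R_{i+1}$ has next letters $(\sigma',\tau')$, then
\[
\pi(\omega')-E=\delta_i\big(\sigma'-\sigma+s(\tau'-\tau)+O(1/U)\big).
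\]
As $k_i=0$, the number $\sigma'-\sigma+s(\tau'-\tau)$ is non-zero and has the sign of $\pi(\omega')-E$. Since $s\le1$, this sign differs from that of $\sigma'-\sigma$ exactly when $s>1/2$ and $\tau=-\tau'=\sigma'-\sigma$. So step $i$ is regular unless $s>1/2$ and $(\sigma,\tau)\in\{\pm(1,-1),\pm(0,1)\}$.

In these exceptional cases, step $i+1$ appends $\tau$ and is regular. If $(\sigma,\tau)=(1,-1)$, the box with letters $(0,1)$ lies above $E$, which lowers $b_i$ by $\alpha^5$. If $(\sigma,\tau)=(0,1)$, the box with letters $(1,-1)$ lies below $E$, which raises $b_i$ by $\alpha^4$. The other two cases are symmetric. Combining this with \eqref{eq:regular} gives
\begin{align}
z_i&=\pm(\alpha^4+\alpha^6)+\alpha^4z_{i+2}&&\text{if }(\sigma,\tau)=\pm(1,-1),\label{eq:double1}\\
z_i&=\pm3\alpha^4+\alpha^5z_{i+2}&&\text{if }(\sigma,\tau)=\pm(0,1).\label{eq:double2}
\end{align}

Starting at $n$, we group the steps into \emph{moves}: single regular steps, and the pairs of steps just described. Conjugating \eqref{eq:double1} and \eqref{eq:double2} shows that $|z_{i+2}^*|$ is at most $\alpha^4|z_i^*|+1+\alpha^{-2}$ and $\alpha^5|z_i^*|+3\alpha$, respectively. Hence every move replaces $|z^*|$ by at most $\alpha^2|z^*|+3.7$. Since $3.7/(1-\alpha^2)<6$, after a bounded number of moves we have $|z^*|<7$ at the start of each move. Lemma~\ref{lem:lattice} then gives $|z|=\alpha^3$.

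Now \eqref{eq:regular} implies $|z_i|<\alpha^3$ if $\sigma=0$, and $|z_i|>\alpha-\alpha^2=\alpha^3$ if $\sigma\ne0$. Similarly, \eqref{eq:double2} implies $|z_i|>3\alpha^4-\alpha^5>\alpha^3$. So all the remaining moves have the form \eqref{eq:double1}, and there are at least $T/3$ of them. Each multiplies $\lambda_1/\lambda_2$ by $(V_2/V_1)(1+O(1/U))$, and each starts with $\lambda_1/\lambda_2\in(1/2,2)$. Therefore $|\log(V_1/V_2)|=O(1/T+1/U)$, and $\bV$ is $K$-resonant.
\end{proof}

\subsection{An overview of the method}

In \cite{BBL}, the order of the energies on the boundary of the tree does not depend on $V$, and so an open gap stays open. On a product of trees this order changes in every open set of large couplings, which is the reason for Theorem~\ref{thm:closed}(a). The proof above uses instead that all branches have masses which are units of $\Gamma$, and that every direction splits the mass in the same proportions.

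Several ingredients have earlier sources. The ternary structure of the Fibonacci spectrum goes back to Niu and Nori \cite{NN}, Casdagli \cite{Ca} and Raymond \cite{Ra}. Theorem~\ref{thm:tree}(a) is a case of their description, and band length estimates in the spirit of (b) appear in \cite{DEGT}. Property (d) is a quantitative form of the convergence of Sullivan's scaling function \cite{Su}. Bounding the conjugates of remainders is the classical method for expansions in Pisot bases \cite{Sc,FS}. The exclusion of parameters follows the transversality method \cite{PS}.

Section~\ref{sec:tree} contains the proof of Theorem~\ref{thm:tree}, except for one computation which is deferred to Appendix~\ref{app}. Section~\ref{sec:tools} provides two tools, and Section~\ref{sec:runs} uses them to prove Theorem~\ref{thm:runs}. Theorem~\ref{thm:closed} is proved in Section~\ref{sec:closed}.

\section{The spectral tree and its geometry}\label{sec:tree}

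\subsection{The spectral bands}

Define the traces by $t_{-1}=2$, $t_0=E$, $t_1=E-V$ and $t_{k+1}=t_kt_{k-1}-t_{k-2}$. Any three consecutive traces $(u,Y,w)$ satisfy the Fricke--Vogt identity
\begin{equation}\label{eq:FV}
u^2+Y^2+w^2-uYw=V^2+4 .
\end{equation}
Let $S_k:=\{E\in\R:|t_k|\le2\}$, and let $q_0=q_1=1$ and $q_{k+1}=q_k+q_{k-1}$. We use the following known facts.

\begin{prop}[\cite{Ra,BBL}]\label{prop:bands}
Let $V>4$ and $k\geq0$. The set $S_k$ has $q_k$ components, the bands of level $k$, and $S_{k-1}\cap S_k\cap S_{k+1}=\emptyset$. A band of level $k$ lies either in $S_{k-1}$ (type $A$) or in $S_{k-2}$ (type $B$). A band of type $A$ contains no band of level $k+1$ and exactly one of level $k+2$. A band of type $B$ contains exactly one band of level $k+1$ and exactly two of level $k+2$.

Any two bands are nested or disjoint. Taking intersections defines a bijection from the infinite paths in the resulting tree onto $\Sigma_V$. Finally, $\nu_V((-\infty,E])$ is the limit, as $n\to\infty$, of the proportion of bands of level $n$ which lie to the left of $E$.
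\end{prop}

We keep only the bands of type $B$. Such a band of level $k$ has three successors: the two bands of level $k+2$ inside it, and the band of level $k+3$ inside its band of level $k+1$. There are two initial bands, namely $[V-2,V+2]$ of level $1$ and the band of level $2$ inside $[-2,2]$. A band of type $B$ and level $k$ contains $q_{n-k}$ bands of level $n$. Its $\nu_V$-measure is therefore $\lim_nq_{n-k}/q_n=\alpha^k$.

\subsection{Charts}

Let $\eps=1/V$ be small and complex. For bounded $u,w$, let $Y(u,w)$ be the root of \eqref{eq:FV} with $Y=V+O(1)$. Then $y:=\eps Y$ is holomorphic in $(u,w,\eps)$, and $y=1+O(\eps)$. From the triple $(u,Y,w)$ we form a new triple by
\begin{equation}\label{eq:steps}
\begin{aligned}
\sigma=\pm1:&\qquad \tilde u=\sigma\big((u^2-1)Y-uw\big),&&\tilde Y=\sigma(uY-w),&&\tilde w=u,\\
\sigma=0:&\qquad \tilde u=\tilde Y\tilde w+u,&&\tilde Y=Y-u\tilde w,&&\tilde w=uY-w.
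\end{aligned}
\end{equation}
Write $\simeq$ for equality of triples up to an even number of sign changes. Such changes preserve \eqref{eq:FV}. If $(u,Y,w)\simeq(t_k,t_{k-1},t_{k-2})$, the trace recursion gives $(\tilde u,\tilde Y,\tilde w)\simeq(t_{k'},t_{k'-1},t_{k'-2})$. Here $k'=k+2$ for $\sigma=\pm1$, and $k'=k+3$ for $\sigma=0$.

We solve \eqref{eq:steps} for $(u,\tilde w)$ in terms of $(\tilde u,w)$. For $\sigma=\pm1$ the equation is $(u^2-1)y=\eps(\sigma\tilde u+uw)$. For $\sigma=0$ the equations are $uy=\eps(w+\tilde w)$ and $\tilde w(y-\eps u\tilde w)=\eps(\tilde u-u)$. The implicit function theorem applies at $\eps=0$ and $u=\tilde w=\sigma$, uniformly for $|\tilde u|,|w|\le5$. It yields holomorphic solutions $u=g_\sigma(\tilde u,w)$ and $\tilde w=f_\sigma(\tilde u,w)$ with
\begin{equation}\label{eq:expand}
g_{\pm1}=f_{\pm1}=\pm1+\tfrac{\eps}{2}(w+\tilde u)+O(\eps^2),\qquad g_0=\eps w+O(\eps^2),\qquad f_0=\eps\tilde u+O(\eps^2).
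\end{equation}
For these solutions $\tilde Y=V+O(1)$, so $\tilde Y=Y(\tilde u,\tilde w)$. By Cauchy's estimates, for $|\tilde u|,|w|\le4$,
\begin{equation}\label{eq:derivs}
\partial_wg_\sigma=O(\eps),\qquad\partial_wf_\sigma=O(\eps),\qquad\partial_{\tilde u}g_\sigma=\rho_\sigma(1+O(\eps)).
\end{equation}
For $\sigma=0$, the last formula follows by differentiating $g_0\,y=\eps(w+f_0)$.

We now attach to each non-empty word $a$ a level $k$ and holomorphic functions $\Phi_a,h_a$ on $\{|u|<3\}$. They will satisfy $|h_a|\le2$ and
\[
(t_k,t_{k-1},t_{k-2})\simeq\big(u,\,Y(u,h_a(u)),\,h_a(u)\big)\qquad\text{at }E=\Phi_a(u).
\]
For the word $1$, take $k=1$, $\Phi_1(u)=V+u$ and $h_1=2$. For the word $0$, take $k=2$ and let $\Phi_0(u)=h_0(u)$ be the small root of $E(V-E)=u-2$. Then $\Phi_0'=\eps(1+O(\eps))$.

Suppose that $\Phi_a$ and $h_a$ are given. We have $|h_a'|\le2$ on $\{|u|\le2\}$. So for $|\tilde u|<3$, the map $u\mapsto g_\sigma(\tilde u,h_a(u))$ is a contraction of this disc. Let $\psi_{a\sigma}(\tilde u)$ be its fixed point, and put
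\[
\Phi_{a\sigma}:=\Phi_a\circ\psi_{a\sigma},\qquad h_{a\sigma}(\tilde u):=f_\sigma\big(\tilde u,h_a(\psi_{a\sigma}(\tilde u))\big).
\]
These functions have the required properties with the level $k'$. They are holomorphic in $V$, and they are real for real arguments. By \eqref{eq:expand} and \eqref{eq:derivs},
\begin{equation}\label{eq:psi}
\psi_{a\sigma}=\sigma+O(\eps),\qquad\psi_{a\sigma}'=\rho_\sigma(1+O(\eps)).
\end{equation}
Furthermore, for any two non-empty words $a,\tilde a$ we have, in the supremum norm,
\begin{equation}\label{eq:forget}
\|\psi_{a\sigma}-\psi_{\tilde a\sigma}\|+\|h_{a\sigma}-h_{\tilde a\sigma}\|\le C|\eps|\,\|h_a-h_{\tilde a}\|.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:tree}}

Define $\lambda(\emptyset):=V$ and $\lambda(a):=\Phi_a'(0)$. Let $E(\omega)$ be the limit of $\Phi_a(0)$ as $a$ runs through the initial words of $\omega$. By \eqref{eq:psi}, the convergence is uniform in $V$.

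\begin{proof}[Proof of (a)]
For real $V$, the function $\Phi_a$ is increasing and $t_k\circ\Phi_a(u)=\pm u$. Hence $I_a:=\Phi_a([-2,2])$ is a band of level $k$. It has type $B$ because $|h_a|\le2$. The bands $I_1$ and $I_0$ are the two initial bands.

The bands $I_{a\sigma}$ with $\sigma=\pm1$ are the two bands of level $k+2$ in $I_a$. The band $I_{a0}$ lies in $I_a$ and in a band of level $k+1$. The latter meets $S_k$, so it has type $A$ and lies in $I_a$. Thus the $I_{a\sigma}$ are the three successors of $I_a$, and $\nu_V(I_a)=\alpha^k=\mu[a]$. Now (a) follows from Proposition~\ref{prop:bands}.
\end{proof}

\begin{proof}[Proof of (b) and (c)]
The map $\Phi_a$ is a composition of $\Phi_0$ or $\Phi_1$ with maps $\psi$. By \eqref{eq:psi} and Cauchy's estimates, the logarithm of the derivative of each factor is $O(\eps)$-Lipschitz on $\{|u|\le2\}$. The successive images of this disc shrink geometrically. Therefore
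\begin{equation}\label{eq:distortion}
\Phi_a'(u)/\Phi_a'(u')=1+O\big(|\eps|\,|u-u'|\big)\qquad(|u|,|u'|\le2).
\end{equation}
Together with \eqref{eq:psi}, this proves (b), and (c) for non-empty $a$. For $a=\emptyset$, (c) holds because $E(\omega)=V+O(1)$ on $[1]$ and $E(\omega)=O(\eps)$ on $[0]$.
\end{proof}

\begin{proof}[Proof of (d)]
Let $m=7k$. Number the positions in $a\xi$ so that the last $2m$ letters of $a$ occupy the positions $1,\dots,2m$. In this proof, $\Phi_i,\psi_i,h_i$ denote the functions of the word which ends at position $i$. Write $E(a\xi)=\Phi_i(u_i(\xi))$, so that $u_{i-1}=\psi_i(u_i)$. A tilde marks the same objects for $\tilde a\xi$.

By \eqref{eq:forget}, $\|\psi_i-\tilde\psi_i\|\le4V^{-i/2}$ for $i\geq 1$. Since the $\psi_i$ are contractions, also $u_i-\tilde u_i=O(V^{-i/2})$. Let $n\ge2m$ be the last position before $a\xi$ and $a\xi'$ first differ. Then
\[
u_m(\xi)-u_m(\xi')=\big(u_n(\xi)-u_n(\xi')\big)\prod_{i=m+1}^n\frac{\psi_i(u_i(\xi))-\psi_i(u_i(\xi'))}{u_i(\xi)-u_i(\xi')}.
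\]
The first factor has modulus at least $1/2$, and it changes by $O(V^{-n/2})$ when tildes are added. The $i$-th quotient is at least $V^{-2}/2$, and by Cauchy's estimates it changes by $O(V^{-i/2})$. So the left hand side changes by a factor $1+O(V^{2-m/2})$.

All the points $u_m(\xi)$ lie in one interval of length $O(V^{-m})$. On this interval $\Phi_m'$ is constant up to a factor $1+O(V^{-m})$, by \eqref{eq:distortion}. The same holds with tildes. Let $\kappa$ be the ratio of the two constants. The total relative error is $O(V^{2-7k/2})$, which is at most $V^{-k}$ for large $V_0$.
\end{proof}

\begin{proof}[Proof of (e)]
Let $a$ be the longest common word of $\omega$ and $\omega'$, and let $D=E(\omega')-E(\omega)$. Suppose that $a$ is not the word $1$. By (b) and (c), $D$ is a constant times $V^{-n}\exp(O(|n|/V))$ for some integer $n\ne0$. By Cauchy's estimates, $|VD'/D|\ge|n|/2$ for large $V$.

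Suppose that $a$ is the word $1$. The corresponding functions $D$ are uniformly bounded and holomorphic near $\eps=0$. By (b) and (c), their Taylor coefficients up to order $n$ depend only on the first $n+2$ letters of $\omega$ and $\omega'$. None of these functions is constant, by Lemma~\ref{lem:nonconstant}. The pairs $(\omega,\omega')$ in question form a compact set. So only finitely many monomials occur as the first non-constant term of $D$, and (e) follows after increasing $V_0$.
\end{proof}

\section{Tools for proving Theorem~\ref{thm:runs}}\label{sec:tools}

\subsection{Sums of almost exponential functions}

The first tool is an elementary variant of the Tur\'an--Nazarov inequality \cite{Na}. It is important that the exponent depends only on the number of terms.

\begin{lem}\label{lem:sublevel}
Let $n_1<\dots<n_m$ be integers, and put $n=n_m-n_1+1$. Let $f_1,\dots,f_m$ be holomorphic and without zeros on $\{\operatorname{Re}L>L_0\}$, and real for real $L$. Suppose that for $s>t$,
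\[
\big(\log(f_s/f_t)\big)'=-(n_s-n_t)(1+e_{st}),\qquad|e_{st}(L)|\le Me^{-\operatorname{Re}L}.
\]
There are $L_1=L_1(m,M,L_0)$ and $C=C(m)$ such that the following holds. Let $I\subset[L_1,\infty)$ be an interval of length at most $1$, and let $F=\sum_sc_sf_s$ with $(c_s)\in\R^m\setminus\{0\}$. Then $F$ has fewer than $m$ zeros in $I$, and for all $\theta>0$,
\[
\Big|\Big\{L\in I:|F(L)|\le\theta\sum_s|c_sf_s(L)|\Big\}\Big|\le C\,n\,\theta^{2^{-m}}.
\]
\end{lem}

\begin{proof}
We use induction on $m$. We may assume that $\theta\le1/2$ and that all $c_s\ne0$. The case $m=1$ is then trivial.

For $m\geq2$, put $g_s=f_s/f_1$ and $G=F/f_1$. Then $G'=\sum_{s\ge2}c_sg_s'$, where $g_s'=-(n_s-n_1)(1+e_{s1})g_s$. By Cauchy's estimates, $(\log(1+e_{s1}))'=O(Me^{-\operatorname{Re}L})$ on a smaller half-plane. So $g_2',\dots,g_m'$ satisfy the hypothesis with the exponents $n_2,\dots,n_m$, and with new constants which depend only on $M$ and $L_0$. By induction, $G'$ has fewer than $m-1$ zeros in $I$. Rolle's theorem gives the claim about the zeros of $F$.

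Let $S=\sum_{s\ge2}|c_sg_s|$, and take $L_1$ so large that $|e_{s1}|\le1/2$ on $I$. We apply the induction hypothesis with $\sqrt\theta$. It shows that $|G'|\ge\sqrt\theta\,S/2$ outside a set of measure $Cn\theta^{2^{-m}}$. On the set to be estimated we have $|G|\le\theta(|c_1|+S)\le\theta(|G|+2S)$, and hence $|G|\le4\theta S$.

Divide $I$ into at most $n+m$ intervals of length at most $1/n$, on each of which $G$ is monotone. On such an interval, $S$ varies by a factor of at most $e^2$. So the subset where both $|G|\le4\theta S$ and $|G'|\ge\sqrt\theta S/2$ has measure at most $16e^2\sqrt\theta$. Summing over the intervals finishes the proof.
\end{proof}

\subsection{Sparse sequences}

The second tool is combinatorial.

\begin{lem}\label{lem:sparse}
Let $T,N\in\N$, $G=T+12d+1$ and $A=2N(2N+1)G$. Let $(k_i)_{i\ge0}$ be a sequence of non-negative integers with the following two properties.
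\begin{enumerate}[label=\textup{(S\arabic*)}]
\item For all sufficiently large $k$, we have $k_i<k$ whenever $i\le Ak$.
\item There is an $i_0$ such that for every $k\ge1$, among any $Ak$ consecutive indices $i\ge i_0$ fewer than $N$ satisfy $k_i\ge k$.
\end{enumerate}
Then there are arbitrarily large $n$ as in Theorem~\ref{thm:runs}(b).
\end{lem}

\begin{proof}
We say that an index $i$ with $k_i\ge1$ \emph{blocks} the integers in $[i-T,\,i+12dk_i]$. An integer $n$ which is not blocked has the required property.

Put $b=2N$ and $M=2NG$, so that $A=b(M+G)$. Fix a large $s_0$. We construct nested intervals $J_{s_0}\supset\dots\supset J_0$ such that $J_s$ consists of $Mb^s$ integers, none of which is blocked by an index with $k_i\ge b^s$. By (S1), we may take $J_{s_0}=[Mb^{s_0},2Mb^{s_0})$.

Given $J_{s+1}$, consider the indices with $b^s\le k_i<b^{s+1}$ which block a point of $J_{s+1}$. They lie among $(M+G)b^{s+1}=Ab^s$ consecutive indices, all of which are at least $(M-G)b^{s_0}\ge i_0$. By (S2) there are fewer than $N$ of them, and each blocks at most $Gb^{s+1}$ integers. At least $Mb^{s+1}/2$ integers of $J_{s+1}$ remain, and they form at most $N$ intervals. One of these intervals contains a suitable $J_s$.

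No $n\in J_0$ is blocked, and $n\ge Mb^{s_0}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:runs}}\label{sec:runs}

In this section, $C$ denotes constants which depend only on $d$. We measure subsets of $Q$ in the coordinates $L_j=\log V_j$. In these coordinates $Q$ is a cube of side $\log2$, and relative measures change by at most a factor $2^d$.

Let $N=d^2$, and let $A$ be as in Lemma~\ref{lem:sparse}, so that $A\le C(\eta\log U+1)$. We show that outside a small set of couplings, (S1) and (S2) hold simultaneously for all $\omega\in X^d$.

\begin{lem}\label{lem:S1}
Let $\eta$ be small and $U$ large, depending on $d$. For almost every $\bV\in Q$ and all sufficiently large $k$, no $\omega$ has a step $i\le Ak$ of depth at least $k$.
\end{lem}

\begin{proof}
Suppose that such a step exists. Let $j$ be its direction, and let $\omega'$ be as in Definition~\ref{def:depth}. The words of $R_i$ have length at most $Ak$. In all coordinates of $\omega$ and $\omega'$, replace every letter after the first $(A+1)k$ by $0$. By \eqref{eq:rough}, this changes each energy by at most $3\delta_iU^{-k}$. Let $D_l(V_l)$ be the difference of the two truncated energies in direction $l$. Then $|D_j|\ge\delta_i/2$, and so
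\begin{equation}\label{eq:single}
\Big|\sum_lD_l(V_l)\Big|\le CU^{-k/2}\,|D_j(V_j)| .
\end{equation}

There are at most $e^{CAk}$ choices for $j$ and the truncated sequences. Fix one choice, and fix all $V_l$ with $l\ne j$. Then \eqref{eq:single} confines $\log|D_j|$ to an interval of length $CU^{-k/2}$. By Theorem~\ref{thm:tree}(e), it confines $L_j$ to a set of measure $C(2U_j)^{n_0}U^{-k/2}$.

For small $\eta$ and large $U$, the series $\sum_ke^{CAk}U^{-k/2}$ converges. The claim follows from Fubini's theorem and the Borel--Cantelli lemma.
\end{proof}

For late steps this argument fails, because the number of words is too large. We use Theorem~\ref{thm:tree}(d) to shorten the words. This introduces $d-1$ unknown scale ratios, which we eliminate by means of $d$ deep steps.

\begin{lem}\label{lem:S2}
Let $\eta$ be small and $U$ large, depending on $d$. Outside a subset of $Q$ of measure at most $U^{-c}$, where $c=c(d)>0$, the following holds for all $\omega$ and all $k\ge1$. Among any $Ak$ consecutive steps which start from a box with non-empty words, fewer than $d^2$ have depth at least $k$.
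\end{lem}

\begin{proof}
Fix $k$, and suppose that the conclusion fails for $\bV$, $\omega$ and the $Ak$ steps starting from $[a_1]\times\dots\times[a_d]$. Then $d$ of the steps with depth at least $k$ share a direction $j$. Call them $i_1<\dots<i_d$, and let $\omega^{(1)},\dots,\omega^{(d)}$ be corresponding points from Definition~\ref{def:depth}.

\smallskip
\noindent\underline{Step 1: Reduction to a finite list.}
In each direction $l$, the $d+1$ sequences $\omega_l,\omega_l^{(1)},\dots,\omega_l^{(d)}$ start with $a_l$. We modify them in two ways. First, we keep the $(A+1)k$ letters after $a_l$ and replace all later letters by $0$. Secondly, if $|a_l|>14k$, we replace $a_l$ by the letter $1$ followed by the last $14k$ letters of $a_l$. Let $D_{l,s}(V_l)$ be the difference of the energies of the modified sequences $\omega_l^{(s)}$ and $\omega_l$.

By \eqref{eq:rough}, $|E(\omega_l^{(s)})-E(\omega_l)|\le3\delta_{i_s}$, and the first modification changes this difference by at most $6\delta_{i_s}U^{-k}$. By Theorem~\ref{thm:tree}(d), the second divides it by $\kappa_l(1+O(U^{-k}))$, where $\kappa_l>0$ does not depend on $s$. In direction $j$ the difference is at least $\delta_{i_s}/2$ in modulus. With $x_l=\kappa_l/\kappa_j$, we obtain
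\begin{equation}\label{eq:system}
\Big|D_{j,s}(V_j)+\sum_{l\ne j}x_lD_{l,s}(V_l)\Big|\le CU^{-k/2}\,|D_{j,s}(V_j)|\qquad(1\le s\le d).
\end{equation}
There are at most $e^{CAk}$ choices for $j$ and the modified sequences. In each of them, the position at which $\omega_j^{(s)}$ first differs from $\omega_j$ increases strictly with $s$.

\smallskip
\noindent\underline{Step 2: Elimination of the scale ratios.}
Fix one such choice, and fix all $V_l$ with $l\ne j$. Choose a non-zero vector $(c_s)\in\R^d$ which is orthogonal to the $d-1$ vectors $(D_{l,s}(V_l))_{s=1}^d$, $l\ne j$. This vector does not depend on $V_j$. If \eqref{eq:system} holds for some real numbers $x_l$, then
\begin{equation}\label{eq:elim}
\Big|\sum_sc_sD_{j,s}(V_j)\Big|\le CU^{-k/2}\sum_s|c_sD_{j,s}(V_j)| .
\end{equation}

By Theorem~\ref{thm:tree}(b) and (c), there are integers $n_1<\dots<n_d\le n_1+2Ak$ such that for $s>t$ and complex $V$,
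\[
D_{j,s}/D_{j,t}=\mathrm{const}\cdot V^{-(n_s-n_t)}\exp\big(O((n_s-n_t)/V)\big).
\]
By Cauchy's estimates, the functions $f_s(L)=D_{j,s}(e^L)$ satisfy the hypothesis of Lemma~\ref{lem:sublevel} with absolute constants $M$ and $L_0$. Hence \eqref{eq:elim} confines $L_j$ to a set of measure at most $CAk\,U^{-\gamma k}$, where $\gamma=2^{-d-1}$.

By Fubini's theorem, the couplings for which the conclusion fails for some $k$ lie in a set of measure at most
\[
\sum_{k\ge1}e^{CAk}U^{-\gamma k}.
\]
For small $\eta$ and large $U$ we have $e^{CA}\le U^{\gamma/2}$, and the sum is at most $U^{-\gamma/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
Let $Q_0$ be the union of the exceptional sets of Lemmas~\ref{lem:S1} and~\ref{lem:S2}. After decreasing $c$, we have $|Q_0|\le U^{-c}|Q|$. Let $\bV\in Q\setminus Q_0$.

By Lemma~\ref{lem:S1}, no step has infinite depth. If $\omega'\ne\omega$, then $\omega'\in R_i\setminus R_{i+1}$ for some $i$, and so $\pi(\omega')\ne\pi(\omega)$. This proves (a). For each $\omega$, the words of $R_i$ are non-empty for all large $i$. Hence the two lemmas give (S1) and (S2), and (b) follows from Lemma~\ref{lem:sparse}.
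\end{proof}

\section{Proof of Theorem~\ref{thm:closed}}\label{sec:closed}

\begin{proof}[Proof of (a)]
Fix $V_2,\dots,V_d>V_0$ and $V_0<v<v'$. Suppose that all gaps are open for every $V_1\in[v,v']$.

For $\ell\in\Gamma\cap(0,1)$, let $Z_\ell\subseteq X^d$ be the set which $\pi$ maps below the gap $\ell$. The map $\pi$ depends continuously on $V_1$ in the supremum norm, and $\mu$ does not depend on $V_1$. So $Z_\ell$ is locally constant in $V_1$, and hence constant on $[v,v']$. Since $\Gamma$ is dense, the spectrum has empty interior, so any two of its points are separated by a gap. It follows that a strict inequality $\pi(\omega)<\pi(\omega')$ which holds for one $V_1\in[v,v']$ holds for all of them.

Let $\xi=(1,0,0,\dots)\in X$. For $n\geq1$, let $\xi_n$ be obtained from $\xi$ by changing the letter in position $n+2$ to $1$, and put $D_n=E(\xi_n)-E(\xi)>0$. By Theorem~\ref{thm:tree}(b) and (c), $D_n(V)\to0$ for fixed $V$, and the ratios $D_n(V)/D_{n+1}(V)$ are bounded. As in the proof of Theorem~\ref{thm:tree}(e), we have $VD_n'/D_n\le-n$, so $D_n(v)/D_n(v')\to\infty$.

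For large $n$ there is therefore an $m$ with $D_n(v')<D_m(V_2)<D_n(v)$. Then
\[
\pi(\xi_n,\xi,\xi,\dots,\xi)-\pi(\xi,\xi_m,\xi,\dots,\xi)=D_n(V_1)-D_m(V_2)
\]
changes sign on $[v,v']$, a contradiction.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\Sigma$ and $\nu$ be the spectrum and the density of states measure of the one-dimensional operator with frequency $\beta$. The set $\Sigma$ is a Cantor set \cite{BIST}, and its gap labels lie in $\Z+\Z\beta$ \cite{BBG}. Put $\Gamma_d=\Z+\Z\beta+\dots+\Z\beta^d$. Fix a bounded gap $(a,b)$ of $\Sigma$ with label $x$, and let $J=(da,db)$.

Let $E\in J\setminus\spec(H_\bV)$. Cut $\Sigma$ at finitely many gaps, including $(a,b)$, into pieces $I_1,\dots,I_m$. We take the pieces so small that each sum $I_{r_1}+\dots+I_{r_d}$ lies on one side of $E$. Then $N_\bV(E)$ is the sum of $\nu(I_{r_1})\cdots\nu(I_{r_d})$ over the tuples whose sum lies below $E$.

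This set of tuples is invariant under cyclic shifts. Since $d$ is prime, every non-constant tuple has an orbit of size $d$. The constant tuple $(r,\dots,r)$ occurs if and only if $I_r\subset(-\infty,a]$. Hence
\[
N_\bV(E)\equiv\sum_{I_r\subset(-\infty,a]}\nu(I_r)^d\equiv x^d\pmod{d\,\Gamma_d}.
\]
So all gap labels attained on $J$ lie in a single coset of $d\,\Gamma_d$.

The interval $J$ contains the point $(d-1)a+b$ of the spectrum, so $N_\bV(J)$ has non-empty interior. The values in this interior are attained only on $J$. The subgroup $d\,\Gamma_d$ is proper and dense in $\R$. Thus each of its other cosets contributes infinitely many closed gaps.
\end{proof}

\appendix
\renewcommand{\thesection}{\Roman{section}}

\section{Differences of energies in the first band}\label{app}

\begin{lem}\label{lem:nonconstant}
If $\omega,\omega'\in[1]$ have different second letters, then $E(\omega',V)-E(\omega,V)$ is not constant in $V$.
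\end{lem}

\begin{proof}
We follow both energies through \eqref{eq:steps}, starting from the triples $(u,V+u,2)$ with $u=E-V$. By \eqref{eq:expand}, if the next two letters at some stage are $\sigma$ and $\sigma'$, then
\begin{equation}\label{eq:first}
u=\sigma+\tfrac\eps2(w+\sigma')+O(\eps^2)\quad\text{if }\sigma=\pm1,\qquad u=\eps w+O(\eps^2)\quad\text{if }\sigma=0.
\end{equation}

Suppose that the difference is constant. Compare the coefficients of $\eps$ in \eqref{eq:first} with $w=2$. This shows that the second letters are $+1$ and $-1$, and that the third letters have a common value $\sigma$. We index the two points by their second letters. Then $u_\pm=x\pm1$, where $x=\eps s$ and $s=1+\sigma/2+O(\eps)$. One application of \eqref{eq:steps} gives
\[
(\tilde u_\pm,\tilde Y_\pm,\tilde w_\pm)=(p\pm q,\;P\pm Z,\;x\pm1),
\]
where
\[
p=2s-2+3x^2,\qquad q=\eps s^2+x^3,\qquad P=V+2x,\qquad Z=s-1+x^2.
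\]
Let $\tau_\pm$ be the fourth letters. We write $\hat u_\pm$ and $\hat w_\pm$ for the values after a second application of \eqref{eq:steps}.

\smallskip
\noindent\underline{Case $\sigma=\pm1$.}
Applying \eqref{eq:first} to $\tilde u_+-\tilde u_-=2q$ gives $(2+\sigma)^2=2+\tau_+-\tau_-$. Hence $\sigma=-1$ and $\tau_+-\tau_-=-1$. Put $t=(\tau_++\tau_-)/4$, so that $t=\pm\frac14$. By \eqref{eq:first}, $p=-1+\eps t+O(\eps^2)$, and therefore $s=(1+\eps t)/2+O(\eps^2)$. It follows that
\[
\hat u_+-\hat u_-=-2\big((p^2+q^2-1)Z+2pqP\big)+2(p+qx)=-1+\eps t+O(\eps^2).
\]
But $\hat w_\pm=-1+O(\eps)$. So by \eqref{eq:first}, the coefficient of $\eps$ in each $\hat u_\pm$ lies in $\frac12\Z$. This is a contradiction.

\smallskip
\noindent\underline{Case $\sigma=0$.}
By \eqref{eq:first}, $\tilde u_\pm=\pm\eps+O(\eps^2)$. Hence $p$, $s-1$ and $Z$ are all $O(\eps^2)$. Moreover, $qP=s^2+3\eps^2+O(\eps^4)=1+p+O(\eps^4)$. Therefore
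\[
\hat w_\pm=\tilde u_\pm\tilde Y_\pm-\tilde w_\pm=(pP+qZ-x)\pm\big(p+O(\eps^4)\big).
\]
By \eqref{eq:expand}, $\hat w_\pm=\eps\tau_\pm+O(\eps^2)$. So $\tau_+=\tau_-=:\tau$ and $p=\eps^2(1+\tau)+O(\eps^3)$. From $\hat u=(\tilde Y-\tilde u\hat w)\hat w+\tilde u$ we now get
\[
\hat u_+-\hat u_-=2pV+2q+O(\eps^2)=2(2+\tau)\eps+O(\eps^2).
\]
This coefficient of $\eps$ is at least $2$. By \eqref{eq:first} with $w=\hat w_\pm=O(\eps)$, it is at most $1$. This is again a contradiction.
\end{proof}

\begin{thebibliography}{DEGT}

\bibitem[AYZ]{AYZ} A. Avila, J. You, Q. Zhou, \emph{Dry ten Martini problem in the non-critical case}, preprint (2023).

\bibitem[BBL]{BBL} R. Band, S. Beckus, R. Loewy, \emph{The dry ten Martini problem for Sturmian Hamiltonians}, arXiv:2402.16703.

\bibitem[BBG]{BBG} J. Bellissard, A. Bovier, J.-M. Ghez, \emph{Gap labelling theorems for one-dimensional discrete Schr\"odinger operators}, Rev. Math. Phys. 4 (1992).

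\bibitem[BIST]{BIST} J. Bellissard, B. Iochum, E. Scoppola, D. Testard, \emph{Spectral properties of one-dimensional quasi-crystals}, Comm. Math. Phys. 125 (1989).

\bibitem[Ca]{Ca} M. Casdagli, \emph{Symbolic dynamics for the renormalization map of a quasiperiodic Schr\"odinger equation}, Comm. Math. Phys. 107 (1986).

\bibitem[DEG]{DEG} D. Damanik, M. Embree, A. Gorodetski, \emph{Spectral properties of Schr\"odinger operators arising in the study of quasicrystals}, arXiv:1210.5753.

\bibitem[DEGT]{DEGT} D. Damanik, M. Embree, A. Gorodetski, S. Tcheremchantsev, \emph{The fractal dimension of the spectrum of the Fibonacci Hamiltonian}, Comm. Math. Phys. 280 (2008).

\bibitem[DG11]{DG11} D. Damanik, A. Gorodetski, \emph{Spectral and quantum dynamical properties of the weakly coupled Fibonacci Hamiltonian}, Comm. Math. Phys. 305 (2011).

\bibitem[DG18]{DG18} D. Damanik, A. Gorodetski, \emph{Spectral transitions for the square Fibonacci Hamiltonian}, J. Spectr. Theory 8 (2018).

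\bibitem[DGY]{DGY} D. Damanik, A. Gorodetski, W. Yessen, \emph{The Fibonacci Hamiltonian}, Invent. Math. 206 (2016).

\bibitem[EL]{EL} S. Even-Dar Mandel, R. Lifshitz, \emph{Electronic energy spectra of square and cubic Fibonacci quasicrystals}, arXiv:0712.2840.

\bibitem[FS]{FS} C. Frougny, B. Solomyak, \emph{Finite beta-expansions}, Ergodic Theory Dynam. Systems 12 (1992).

\bibitem[GJY]{GJY} L. Ge, S. Jitomirskaya, J. You, \emph{The supercritical ten Martini problem}, arXiv:2611.13068.

\bibitem[HMT]{HMT} P. Hege, M. Moscolari, S. Teufel, \emph{Finding spectral gaps in quasicrystals}, arXiv:2205.10622.

\bibitem[KPS]{KPS} I. Kachkovskiy, L. Parnovski, R. Shterenberg, \emph{Smooth perturbation theory and generic Cantor spectrum for multi-dimensional monotone quasiperiodic operators}, arXiv:2610.00733.

\bibitem[Na]{Na} F. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. 5 (1994).

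\bibitem[NN]{NN} Q. Niu, F. Nori, \emph{Renormalization-group study of one-dimensional quasiperiodic systems}, Phys. Rev. Lett. 57 (1986).

\bibitem[PS]{PS} M. Pollicott, K. Simon, \emph{The Hausdorff dimension of $\lambda$-expansions with deleted digits}, Trans. Amer. Math. Soc. 347 (1995).

\bibitem[Ra]{Ra} L. Raymond, \emph{A constructive gap labelling for the discrete Schr\"odinger operator on a quasiperiodic chain}, preprint (1995).

\bibitem[Sc]{Sc} K. Schmidt, \emph{On periodic expansions of Pisot numbers and Salem numbers}, Bull. London Math. Soc. 12 (1980).

\bibitem[Si]{Si} B. Simon, \emph{Almost periodic Schr\"odinger operators: a review}, Adv. in Appl. Math. 3 (1982).

\bibitem[Su]{Su} D. Sullivan, \emph{Differentiable structures on fractal-like sets, determined by intrinsic scaling functions on dual Cantor sets}, Proc. Sympos. Pure Math. 48 (1988).

\end{thebibliography}

\end{document}
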